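\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Crit}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}

\begin{document}
\title{Lozi attractors have no smooth models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tent map with slope in $(\sqrt2,2]$ and a nonperiodic turning point is topologically conjugate to a quadratic polynomial. We prove that this correspondence fails in two dimensions. For every Lozi map with $0<|b|<1$ and $a>1+|b|$, no compact invariant set that contains an unstable segment is topologically conjugate to an invariant set of a $C^\infty$ surface diffeomorphism. In particular, none of the Lozi strange attractors of Misiurewicz occurs in a real H\'enon map. The conjugacy is only assumed to be continuous, and to be defined on the attractor.

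The proof studies Cantor sets of turning points. We show that their forward iterates accumulate on a whole segment. In a smooth model, this carries the geometry of the Cantor set back to the folds, where it is incompatible with a tangency.
\end{abstract}

\begin{description}
\item[Keywords:] Dynamical systems, Lozi maps, H\'enon maps, topological conjugacy, smooth models
\end{description}

\section{Introduction}

A piecewise affine map is often studied in place of a smooth one. In several classical cases, the two differ only by a continuous change of coordinates. A tent map with slope in $(\sqrt2,2]$ and a nonperiodic turning point is conjugate to a quadratic polynomial \cite{Gu79,MT88}. Gerber and Katok \cite{GK82} showed that every pseudo-Anosov map is conjugate to a $C^\infty$ diffeomorphism. Barge asked which inverse limits of interval maps are attractors of planar diffeomorphisms, and Holte \cite{Ho95} realized those of nearly Markov maps. In the other direction, there are surface homeomorphisms that cannot be smoothed \cite{Ha75}, but they were built for that purpose.

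Lozi \cite{Lo78} introduced his family as a piecewise affine version of the H\'enon family \cite{He76}. We write the two families as
\[
L_{a,b}(x,y)=(1-a|x|+by,\,x)\quad\text{and}\quad H_{a,b}(x,y)=(1-ax^2+by,\,x).
\]
At $b=0$ they reduce to the tent and quadratic families. Misiurewicz \cite{Mi80} proved that the closure of the unstable manifold of a fixed point of $L_{a,b}$ is a strange attractor for an open set of parameters. After \cite{MS18}, this set may be taken to be
\[
\mathcal M=\{(a,b);\ b>0,\ a\sqrt2-b>2,\ 2a+b<4\}.
\]
Strange attractors of $H_{a,b}$ were found by Benedicks and Carleson \cite{BC91}. The two kinds of attractors have parallel kneading theories \cite{Is97,MS16,BS23}. Boro\'nski and \v Stimac \cite{BS23} used them to classify the Lozi attractors of $\mathcal M$ among themselves, and the H\'enon attractors of Wang and Young among themselves. Misiurewicz and \v Stimac \cite{MS18} found numerical evidence that some nearby piecewise affine maps have kneading data which no Lozi map has.

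These results leave open whether a Lozi attractor can be conjugate to a H\'enon attractor, or can be smoothed at all. We know of no earlier result that decides this for a single parameter in $\mathcal M$. Here we decide it for all of them (Theorem \ref{thm:main} and Corollary \ref{cor:main}).

\begin{thm*}[The main theorem]
Suppose that $0<|b|<1$ and $a>1+|b|$. Let $\Lambda$ be a compact invariant set of $L_{a,b}$ that contains a segment tangent to the unstable cone. If $f$ is a $C^\infty$ diffeomorphism of a surface $M$, then there is no continuous injection $h:\Lambda\to M$ such that $h\circ L_{a,b}=f\circ h$.

This applies to the strange attractor for every $(a,b)\in\mathcal M$. It also applies to $\bigcap_{n\ge0}L_{a,b}^n(T)$ for every compact set $T$ with nonempty interior such that $L_{a,b}(T)\subset T$.
\end{thm*}

Both orientations are allowed, and $f$ is not assumed to be dissipative or hyperbolic in any sense. For example, $f$ may be any real H\'enon map of any degree.

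The obstruction comes from the number of turning points. A tent map has one, while a Lozi attractor has Cantor sets of them. Their spacing is produced by the contraction along their past, and is measured by the expansion along their future. At a single tangency of a smooth map, comparing these two rates gives the modulus of Palis \cite{Pa78}. For Lozi maps, Ou \cite{Ou22} compared them along a sequence of turning points to reverse the order of two bifurcations. We compare them on a whole Cantor set, for $L_{a,b}$ and for $f$ at the same time.

First, we prove that the iterates of such a Cantor set accumulate on a segment (Theorem \ref{thm:segment}). This is a statement in the spirit of the $\times2,\times3$ theorems of Furstenberg \cite{Fu67} and Hochman and Shmerkin \cite{HS15}. Wormell \cite[Conjecture 4.1]{Wo22} conjectured that slices of the SRB measure equidistribute for generic Lozi parameters. Our conclusion is only topological, but it holds at every parameter. We renormalize affine embeddings of Cantor sets, as is done in \cite{MY01,AHW24}. The place of an arithmetic condition is taken by the fact that distinct unstable segments of a horseshoe are not parallel.

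Second, we assume that a smooth model exists, and we find a turning point whose past and future are both hyperbolic for $f$. The past comes from a horseshoe of Katok \cite{Ka80} (Proposition \ref{prop:bundle}). The future is selected in Proposition \ref{prop:future}. There we use the observation of Yomdin \cite{Yo87} that rescaling a curve damps its high derivatives. The compact families of curves that result are similar to those in the quasi-expansion theory of Bedford and Smillie \cite{BS02}.

Finally, we estimate $h$ at a fold in two ways (Propositions \ref{prop:fold} and \ref{prop:holder}). The estimates force a ratio of Lyapunov exponents to be unbounded, which is impossible.

The number of derivatives used in the proof depends on $f$. We do not know whether a Lozi attractor can have a model of class $C^r$ with $1\le r<\infty$.

\section{The Cantor sets of turning points}

Fix $0<|b|<1$ and $a>1+|b|$. Let $L=L_{a,b}$, and let $\Lambda$ be a compact set with $L(\Lambda)=\Lambda$. We use the maximum norm on $\R^2$, and write $\pi_1,\pi_2$ for the coordinates. The map has two affine \emph{branches}, one on each side of the critical line $\Crit=\{\pi_1=0\}$. The sequence of branches used by an orbit is its \emph{itinerary}. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants. Segments are closed and nondegenerate.

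Let $\lambda=\frac12(a+\sqrt{a^2-4|b|})>1$ and $\mu=|b|/\lambda<1$. A vector $(d_1,d_2)$ is \emph{horizontal} if $|d_2|\le|d_1|/\lambda$, and \emph{vertical} if $|d_1|\le\mu|d_2|$. These are the unstable and stable cones. We use the same words for lines and segments. For a composition $F$ of branches, let $E(F)=|DF(1,0)|$. The next two lemmas are standard, and are proved in Appendix \ref{app:cones}.

\begin{lem}\label{lem:cones}
Let $F$ be a composition of $n$ branches.
\begin{enumerate}
\item A branch keeps horizontal vectors horizontal, and multiplies their norms by a factor in $[\lambda,a+1]$. Its inverse keeps vertical vectors vertical, and multiplies their norms by at least $1/\mu$.
\item For a horizontal vector $(1,\beta)$, write $DF(1,\beta)=E_\beta\cdot(1,\tilde\beta)$. The sign of $E_\beta$ does not depend on $\beta$, and
\[
|\log(E_\beta/E_{\beta'})|\le C|\beta-\beta'|,\qquad|\tilde\beta-\tilde\beta'|=|b|^n|\beta-\beta'|/|E_\beta E_{\beta'}|.
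\]
The slope $\tilde\beta$ determines the $n$ branches.
\item If $d$ and $DF\,d$ are vertical, then $|DF\,d|\asymp|b|^n|d|/E(F)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:split}
\begin{enumerate}
\item Suppose that $p,p'\in\Lambda$ have the same itinerary for $n$ steps. Then $p'-p=d^u+d^s$, where $d^u$ has any prescribed horizontal direction and the iterates of $d^s$ are vertical up to time $n$. The iterates of both vectors are bounded by $C$ up to time $n$.
\item Two points of $\Lambda$ with the same backward itinerary lie on a horizontal line whose direction depends only on that itinerary. In particular, a nondegenerate continuum in $\Lambda$ whose backward iterates miss $\Crit$ is a horizontal segment.
\end{enumerate}
\end{lem}

For a point $p$ on a given horizontal line of slope $\beta$, we write $DL^n(p)(1,\beta)=E_n(p)\cdot(1,\beta_n(p))$ whenever the derivative exists.

\subsection{Safe orbits}\label{sub:safe}

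A point $p$ is \emph{$\eta$-safe for $n$ steps} if $|\pi_1L^jp|\ge\eta$ for $0\le j<n$. It is \emph{$\eta$-safe} if this holds for all $n$. For $X\subset\Lambda$, let $\Omega_\eta(X)$ be the compact set of all limits $\lim L^{n_i}p_i$, where $n_i\to\infty$ and $p_i\in X$ is $\eta$-safe for $n_i$ steps. The backward iterates of $\Omega_\eta(X)$ stay at distance at least $\eta$ from $\Crit$. We write
\[
X\reach X'\quad\text{if }X'\subset\Omega_\eta(X)\text{ for some }\eta>0.
\]
This relation is transitive, by the continuity of $L$.

Let $\Sigma=\{0,1\}^{\mathbb N}$, with the uniform Bernoulli measure $\nu$. The longest common prefix of $k,k'\in\Sigma$ is $k\wedge k'$. Suppose that $\varphi:\Sigma\to\Lambda$ takes its values in a horizontal line. For a finite word $v$, let $I_v$ be the convex hull of $\varphi(v\Sigma)$. We call $\varphi$ \emph{$\alpha$-regular} if, for every $v$, the segments $I_{v0}$ and $I_{v1}$ are disjoint, and they and the gap between them have lengths at least $\alpha|I_v|$. We always take $\alpha\le1/(a+1)$.

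Given $\delta,\eta>0$, a pair $(v,n)$ is a \emph{node} if every point of $I_v$ is $\eta$-safe for $n$ steps and $\alpha\delta\le|L^nI_v|\le\delta$.

\begin{lem}\label{lem:nodes}
Given $\alpha$, there is $c_0>0$ with the following property. For every large $l$, there are an arbitrarily small $\delta>0$ and an $\eta>0$ such that, for every $\alpha$-regular $\varphi$ and every node $(v,n)$, at least half of the words $v'$ of length $l$ give a node $(vv',n')$ with $c_0l\le n'-n\le l/c_0$.
\end{lem}

\begin{proof}
Let $T$ be the least integer with $\lambda^T\alpha^l\ge1$. Each $L^{-j}(\Crit)$ is a simple polygonal line with finitely many edges, all vertical. A sufficiently short horizontal segment that meets $\Lambda$ crosses it at most twice. Choose $\delta$ so that every such segment of length at most $3\delta$ contains at most $2T$ points of $\bigcup_{0\le j<T}L^{-j}(\Crit)$. Let $\eta=\alpha^{l+1}\delta/3$.

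Extend each segment $L^nI_{vv'}$ by $\eta$ at both ends. The $2^l$ extended segments are disjoint. So at most $2T\le2^{l-1}$ of them meet $\Crit$ within $T$ steps. For the others, every point of $L^nI_{vv'}$ is $\eta$-safe for $T$ steps. We have $\alpha^{l+1}\delta\le|L^nI_{vv'}|\le(1-2\alpha)^l\delta$. Hence the first $n'\ge n$ with $|L^{n'}I_{vv'}|\ge\alpha\delta$ has the required properties.
\end{proof}

We call these nodes the \emph{children} of $(v,n)$. A compact set $Y$ is \emph{uniformly perfect} if, for every $p\in Y$ and every $r\le c$, there is $p'\in Y$ with $cr\le|p-p'|\le r$.

\begin{cor}\label{cor:safe}
The image of a regular $\varphi$ contains a nonempty uniformly perfect compact set $Y$ of $\eta$-safe points, for some $\eta>0$. If $Y$ lies in the interior of a horizontal segment $\sigma\subset\Lambda$, then every point of $\Omega_\eta(Y)$ is the center of a horizontal segment of radius $\eta/2$ in $\Omega_{\eta/2}(\sigma)$.
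\end{cor}

\begin{proof}
Take $\delta\le|I_\emptyset|$, so that there is a node $(v,0)$. Let $Y$ consist of the points defined by the infinite lines of descendants of this node. For $p\in Y$ and large $n$, the subsegment of $\sigma$ with center $p$ and radius $\eta/(2|E_n(p)|)$ is $\eta/2$-safe for $n$ steps. Take limits of the images.
\end{proof}

\subsection{Bundles and their copies}

A \emph{bundle} consists of two different sequences of $N$ branches, with compositions $F_0$ and $F_1$, and a continuous family of pairwise disjoint horizontal segments $U_k\subset\Lambda$, $k\in\Sigma$. We require two properties.
\begin{itemize}
\item The backward iterates of the $U_k$ are bounded away from $\Crit$.
\item For $i\in\{0,1\}$, the set $L^{-N}U_{ik}$ lies in the interior of $U_k$ and follows the branches of $F_i$.
\end{itemize}
So the $U_k$ are the local unstable manifolds of a horseshoe. For $v=v_1\cdots v_n$, let
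\[
F_v=F_{v_1}\circ\dots\circ F_{v_n},\qquad E(v)=E(F_v),\qquad\rho(v)=|b|^{Nn}/E(v).
\]
Then $E(vw)\asymp E(v)E(w)$ and $\rho(vw)\asymp\rho(v)\rho(w)$.

A \emph{slice} is a vertical line $m$ that meets every $U_k$. The slices form a compact set, and $m_v=F_v^{-1}(m)$ is again a slice. Let $P_m(k)=\pi_2(U_k\cap m)$, and let $\beta(k)$ be the slope of $U_k$. Uniformly in $m$, we have
\begin{equation}\label{eq:geometry}
|P_m(k)-P_m(k')|\asymp\rho(k\wedge k'),\qquad|\beta(k)-\beta(k')|\asymp\frac{\rho(k\wedge k')}{E(k\wedge k')}.
\end{equation}
Indeed, if the first letters of $k$ and $k'$ differ, then the segments are disjoint, and their slopes differ by Lemma \ref{lem:cones}(2). So \eqref{eq:geometry} holds by compactness. The general case follows by applying $F_{k\wedge k'}$ and Lemma \ref{lem:cones}.

A \emph{copy} is a map $\varphi=\iota\circ P_m:\Sigma\to\Lambda$, where $m$ is a slice and $\iota$ is an affine bijection from $\R$ onto a horizontal line. Then $\varphi(v\,\cdot)$ is a copy with slice $m_v$. If $I_v$ is safe for $n$ steps, then $L^n\varphi(v\,\cdot)$ is also a copy.

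A bundle can be \emph{thinned} by replacing each letter $i$ with the word $i0^n$. The constants in \eqref{eq:geometry} do not depend on $n$, while the contraction per letter tends to zero. So, for large $n$, all copies of the thinned bundle are $\alpha$-regular with the same $\alpha$. We call such a bundle \emph{regular}.

The turning points provide the first copy.

\begin{lem}\label{lem:turning}
Every bundle has a slice $m$ and a time $n_*$ with the following properties. The points $z_k=U_k\cap m$ are interior to $U_k$. They have a common itinerary and miss $\Crit$ before time $n_*$, and they lie on $\Crit$ at time $n_*$. The map $\varphi_0(k)=L^{n_*+1}z_k$ is a copy. A neighborhood of $z_k$ in $U_k$, of uniform size, is mapped by $L^{n_*+1}$ onto two horizontal segments that extend to the left of $\varphi_0(k)$.
\end{lem}

We call these two segments the \emph{legs} at $\varphi_0(k)$.

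\begin{proof}
Since $\Lambda$ is bounded, there is a first time at which an interior point of $U_{0^\infty}$ lands on $\Crit$. Pull $\Crit$ back by the branches used by that point. The result is a vertical line that crosses every $U_{vk}$ near that point, where $v$ is a long word of zeros. Let $m$ be its preimage under $F_v$. The map $\varphi_0$ is a copy because $L(\Crit)=\{\pi_2=0\}$ is horizontal. The last assertion holds because $1-a|x|+by$, restricted to a horizontal line, has its strict maximum at $x=0$.
\end{proof}

\subsection*{An outline of the proof of the main theorem}

Suppose that $f$ and $h$ exist. Every horizontal segment in $\Lambda$ leads, in the sense of $\reach$, to a bundle that is also a horseshoe for $f$. Across this bundle, $h$ sends distances $r$ to distances of roughly $r^\kappa$. The exponent $\kappa$ is positive, and is bounded in terms of $f$.

At a suitable turning point, $f$ has a tangency. A fold of height $r^\kappa$ then has width at least $r^{\kappa/2}$. So the H\"older exponent of $h$ along the unstable segment is at most about $\kappa/2$ there.

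Next we zoom in at this turning point. We obtain a copy inside a smooth unstable curve, and $h$ has exponent $\kappa$ on it. This exponent persists at every safe limit of the copy. By Section \ref{sec:copy}, the limits include a segment, and hence a second bundle. Its exponent must then be at least about $2\kappa$. Repeating the argument gives a contradiction.

\section{The forward iterates of a copy}\label{sec:copy}

This section concerns only the Lozi map. Fix a regular bundle.

\begin{thm}\label{thm:segment}
For every copy $\varphi$, there is a horizontal segment $\sigma$ such that $\varphi(\Sigma)\reach\sigma$.
\end{thm}

We first find many pairs of cylinders whose iterates are nearly translates of each other. Then we add up many small translations of comparable size.

Fix an integer $A$ with $\lambda^A>\alpha^{-2}$. A copy is \emph{standard} if $(\emptyset,0)$ is a node, that is, if $\alpha\delta\le|I_\emptyset|\le\delta$.

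\subsection{The separation of itineraries}

Let $m,m'$ be slices with directions $(\theta,1)$ and $(\theta',1)$. Fix $k_0\in\Sigma$, and let $\Delta=\pi_1(U_{k_0}\cap m')-\pi_1(U_{k_0}\cap m)$. For $k\ne k_0$, let $G$ be the height of the line of $U_k$ above the point $U_{k_0}\cap m$. Then $P_m(k)-P_m(k_0)=G/(1-\beta(k)\theta)$. For $m'$, the height is $G+(\beta(k)-\beta(k_0))\Delta$. Therefore
\begin{equation}\label{eq:Q}
Q(k):=\frac{P_{m'}(k)-P_{m'}(k_0)}{P_m(k)-P_m(k_0)}=(1+\Delta\chi(k))\frac{1-\beta(k)\theta}{1-\beta(k)\theta'},\qquad|\chi(k)|\asymp\frac1{E(k\wedge k_0)},
\end{equation}
where $\chi(k)=(\beta(k)-\beta(k_0))/G$ is estimated by \eqref{eq:geometry}.

\begin{lem}\label{lem:separation}
There is an integer $B>A$, independent of $\delta$ and $\eta$, such that the following holds for all sufficiently large $J$, depending on $\delta$ and $\eta$. Let $\varphi$ be a standard copy, and let $w\ne w'$ be words of length $J$. Let $Z$ be the set of $k$ such that $\varphi(wk)$ and $\varphi(w'k)$ are $\eta$-safe for $BJ$ steps and have the same itinerary on $[AJ,BJ)$. Then $\nu(Z)\le8^{-J}$.
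\end{lem}

\begin{proof}
The constants in this proof do not depend on $B$, $\delta$ or $\eta$. Factors that depend on $\delta$ and $\eta$ are absorbed in $e^J$.

We claim that there are $q,C_1,C_2$ such that, if $C_1J\le|v|\le BJ/C_2$, then $Z$ misses one of the cylinders of the words $v0^q0$, $v0^q1$ and $v10^q$. The claim gives
\[
\nu(Z)\le(1-2^{-q-1})^{(B/C_2-C_1)J/(q+1)-1},
\]
which is at most $8^{-J}$ if $B$ is large.

Suppose that $k_0,k_1,k_2\in Z$ lie in the three cylinders, in this order. Let $p_i=\varphi(wk_i)$ and $p_i'=\varphi(w'k_i)$. We compare the ratios
\[
r=\frac{\pi_1(p_1-p_0)}{\pi_1(p_2-p_0)}\quad\text{and}\quad r'=\frac{\pi_1(p_1'-p_0')}{\pi_1(p_2'-p_0')}.
\]

First, we use the past. We have $r'/r=Q(k_1)/Q(k_2)$, where $Q$ is formed with the slices $m_w$ and $m_{w'}$. The points $U_{k_0}\cap m_w$ and $U_{k_0}\cap m_{w'}$ follow different itineraries within $NJ$ steps, while staying at a definite distance from $\Crit$. Hence $|\Delta|\ge e^{-CJ}$. By \eqref{eq:Q}, we can fix $q$ so that $|\chi(k_1)|\le|\chi(k_2)|/2$. Then \eqref{eq:geometry} and \eqref{eq:Q} give
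\begin{equation}\label{eq:past}
|r'/r-1|\ge\frac{e^{-CJ}-C\rho(v)}{E(v)}.
\end{equation}

Second, we use the future. Let $n\le BJ$ be the last time with $|E_n(p_0)||I_{wv}|\le\eta/2$. Recall that $|I_{wv}|\asymp\delta\rho(w)\rho(v)$. If $C_1$ is large, then $AJ<n\le C|v|$, and the three points $p_i'$ have a common itinerary for $AJ$ steps. If $C_2$ is large, then $n<BJ$ and $\lambda^{n-BJ}\le\rho(v)$.

The points $p_i$ have a common itinerary for $n$ steps. So do the points $p_i'$, because $p_i'$ follows $p_i$ from time $AJ$ on. Thus $L^n$ preserves both ratios. The mutual distances of the points $L^np_i$ are at least $c\eta$. Lemmas \ref{lem:split}(1) and \ref{lem:cones}(3), applied on $[AJ,BJ)$, give
\[
|L^np_i-L^np_i'|\le C\left(\frac{|E_{AJ}(p_0)|}{|E_n(p_0)|}+\lambda^{n-BJ}\right)\le e^{CJ}\rho(v).
\]
Consequently, $|r'/r-1|\le e^{CJ}\rho(v)=e^{CJ}|b|^{N|v|}/E(v)$. Since $|b|<1$, this contradicts \eqref{eq:past} if $C_1$ is large.
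\end{proof}

\subsection{Partners}

For the rest of the section, fix $l$ large enough for Lemma \ref{lem:nodes} and such that $c_0l>5B$. Then fix $\delta$ and $\eta$ as in that lemma, with $\delta$ smaller than the diameter of the copy in Theorem \ref{thm:segment}.

\begin{prop}\label{prop:partners}
Let $\eps>0$, and let $J$ be sufficiently large. Every standard copy $\varphi$ has a point $p=\varphi(wk)$, $|w|=J$, with the following properties. It lies in $I_v$ for a descendant $(v,j)$ of $(\emptyset,0)$ with $j\ge BJ$. For at least $J/2$ times $n\in[AJ,BJ)$, it has a \emph{partner} $p'=\varphi(w'k)$, $|w'|=J$, such that:
\begin{enumerate}
\item $p'$ is $\eta$-safe for $BJ$ steps, and the itineraries of $p$ and $p'$ agree on $[AJ,n)$ and differ at $n$;
\item $|E_i(p')/E_i(p)-1|\le\eps$ and $|\beta_i(p')-\beta_i(p)|\le\eps$ for $AJ\le i\le n$;
\item for all $k'\ne k$, the ratio of $\pi_1(\varphi(w'k')-p')$ to $\pi_1(\varphi(wk')-p)$ is within $\eps$ of $1$.
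\end{enumerate}
\end{prop}

\begin{proof}
The descendants of $(\emptyset,0)$ of generation $\lceil J/5\rceil$ have times at least $BJ$. Their cylinders have total measure at least $2^{-J/4}$. The union of the sets $Z$ over all pairs $w\ne w'$ has measure at most $2^{-J}$. By Fubini's theorem, there is $k$ outside this union such that $wk$ lies in one of those cylinders for at least $2^{3J/4}-1$ words $w$.

Write $\varphi(w\,\cdot)=\iota_w\circ P_{m_w}$. Sort these words by the signs of $E_{AJ}(\varphi(wk))$ and $(\pi_1\iota_w)'$. Sort them further, with precision $\eps/C$, by the logarithms of the moduli of these two numbers, by $\beta_{AJ}(\varphi(wk))$, and by $m_w$. There are at most $C_\eps J^2$ classes. So one class has at least $2^{J/2}$ words. Within this class, (3) follows from \eqref{eq:Q}. Also, (2) follows from Lemma \ref{lem:cones}(2) for as long as the itineraries agree after time $AJ$.

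By the choice of $k$, the points $\varphi(wk)$ of the class have distinct itineraries on $[AJ,BJ)$. These itineraries form a binary tree with at least $2^{J/2}$ leaves. Such a tree has a path through at least $J/2$ branching vertices. Let $p$ correspond to this path.
\end{proof}

\subsection{Chains}

Let $p'$ be a partner at a time $n\ge AJ+J/4$. By Lemma \ref{lem:split}(1), there is $t\in\R$ such that
\begin{equation}\label{eq:drift}
L^ip'-L^ip=t\,\frac{E_i(p)}{E_n(p)}\,(1,\beta_i(p))+O(\mu^{i-AJ})\qquad(AJ\le i\le n).
\end{equation}
At time $n$ the two points lie on opposite sides of $\Crit$. So, for large $J$, we have $\eta\le|t|\le C_3$, where $C_3\ge1$ depends only on $L$ and $\Lambda$. Put
\[
C_4=6\lambda(a+1)C_3,\qquad c_1=\frac{\eta}{6(a+1)C_4},\qquad c_2=\frac{\log\lambda}{10B\log(a+1)}.
\]

Fix a large integer $K$, and let $\tau=\eta/(2K)$. Let $0\le s\le K$ be an integer, and let $S\ge0$. An \emph{$(s,S)$-chain of length $r$} for a standard copy $\varphi$ is a sequence $(y_i,n_i)_{0\le i\le r}$, with $y_i\in\varphi(\Sigma)$, such that:
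\begin{itemize}
\item[(a)] $y_i$ is $(\eta-s\tau)$-safe for $n_i$ steps;
\item[(b)] the numbers $E_{n_i}(y_i)$ have the same sign, and $\bigl|\log|E_{n_i}(y_i)|-S\bigr|<\log(a+1)+s/K$;
\item[(c)] each vector $L^{n_{i+1}}y_{i+1}-L^{n_i}y_i$ has norm at most $\tau$ and first coordinate at least $c_1\tau$.
\end{itemize}
Chains of length zero exist because $\varphi(\Sigma)$ contains $\eta$-safe points. Let $R_s(\varphi,S)$ be the largest length, not exceeding $s$, of an $(s,S)$-chain. It is lower semicontinuous in $S$.

\begin{prop}\label{prop:chains}
For each $0\le s\le K$, there is $T_s>0$ such that every standard copy satisfies
\[
\frac1{T_s}\int_0^{T_s}R_s(\varphi,S)\,dS\ge c_2s.
\]
\end{prop}

\begin{proof}
We use induction on $s$. Take $T_0$ large in terms of $K$. Given $T_s$, take $\eps$ small and then $J$ large, both in terms of $T_s$ and $K$. Let $T_{s+1}=BJ\log(a+1)$, and let $p=\varphi(wk)$ be given by Proposition \ref{prop:partners}.

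First, we divide the scales into windows. Continue the line of descendants through $p$ to an infinite line of descendants. For a node $(v,j)$ on it, let $S_0$ be the value of $\log|E_j|$ on $I_v$. We call $[S_0,S_0+T_s]$ the \emph{window} of the node. A chain for the standard copy $L^j\varphi(v\,\cdot)$ pulls back to a chain for $\varphi$. Hence, on the window,
\begin{equation}\label{eq:window}
R_{s+1}(\varphi,S)\ge R_s(L^j\varphi(v\,\cdot),S-S_0).
\end{equation}
Consecutive values of $S_0$ differ by at most $Cl$. So we can select disjoint windows in $[0,T_{s+1}]$ that cover all but a fraction $c_2/(K+1)$ of it.

Second, we call $S$ \emph{good} if
\[
\tau|E_n(p)|/C_4\le e^S<\lambda\tau|E_n(p)|/C_4
\]
for some time $n\ge AJ+J/4$ at which $p$ has a partner. There are at least $J/5$ such times, and they give disjoint intervals of length $\log\lambda$. So the good scales fill a fraction at least $2c_2$ of $[0,T_{s+1}]$. We claim that \eqref{eq:window} improves by $1$ at every good scale in a window. Integrating over the selected windows then completes the induction.

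To prove the claim, let $S$ be good, with time $n$ and partner $p'=\varphi(w'k)$. Suppose that $S$ lies in the window of $(v,j)$. Take a chain for $\varphi$ that is pulled back from one realizing the right side of \eqref{eq:window}. Let $(y,n_y)$ be one of its two ends. Then
\[
0<n-j\le D\quad\text{and}\quad0\le n_y-j\le D,
\]
where $D$ depends on $T_s$ and $\tau$, but not on $\eps$ or $J$. In particular, $p\in I_v$ and $j\ge AJ$. By the choice of $A$, the word $v$ begins with $w$. Write $y=\varphi(wk')$, and put $y'=\varphi(w'k')$.

Define $y_i'$ by applying to $y'$ the branches of $p'$ before time $j$, and those of $y$ from time $j$ on. Note that $p$, $p'$ and $y$ use the same branches on $[AJ,j)$. For $i\le j$, we have
\begin{align*}
y_i'-L^ip'&=E_i(p')\,\pi_1(y'-p')\,(1,\beta_i(p')),\\
L^iy-L^ip&=E_i(p)\,\pi_1(y-p)\,(1,\beta_i(p)).
\end{align*}
By Proposition \ref{prop:partners}(2) and (3), both vectors are $O(\lambda^{i-j})$, and they differ by $O(\eps)$ when $i\ge AJ$. Let $i_0=\lfloor(AJ+j)/2\rfloor$. For large $J$, we get $|y_i'-L^ip'|\le\tau$ for $i\le i_0$. For $i_0\le i\le j$, we combine the two formulas with \eqref{eq:drift}. After time $j$, we apply at most $D$ more branches. This gives
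\begin{equation}\label{eq:translation}
y_i'-L^iy=t\,\frac{E_i(y)}{E_n(p)}\,(1,\beta_i(y))+O(\eps(a+1)^D)\qquad(i_0\le i\le n_y).
\end{equation}

By (b) and the definition of a good scale, the main term has norm at most $\tau/2$. At $i=n_y$, its norm is at least $2c_1\tau$. For small $\eps$, it follows that $|y_i'-L^iy|\le\tau$ for $i_0\le i\le n_y$. Therefore $(y_i')$ is the true orbit of $y'$, and $y'$ is $(\eta-(s+1)\tau)$-safe for $n_y$ steps. Also, $E_{n_y}(y')/E_{n_y}(y)=1+O(\eps)$. So $(y',n_y)$ satisfies (a) and (b) with $s+1$ in place of $s$.

Finally, by (b), the sign of $tE_{n_y}(y)/E_n(p)$ is the same at both ends of the chain. Choose the right end if this sign is positive, and the left end otherwise. By \eqref{eq:translation}, attaching $(y',n_y)$ at that end gives a longer $(s+1,S)$-chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:segment}]
For each large $K$, choose a node $(v,j)$ of $\varphi$ with $j\ge K$. By Proposition \ref{prop:chains}, the copy $L^j\varphi(v\,\cdot)$ has a $(K,S)$-chain of length at least $c_2K$ for some $S$. Its points $L^{n_i}y_i$ form a set of diameter at least $c_1c_2\eta/2$, and consecutive points are within $\eta/(2K)$ of each other. Each of them is reached from $\varphi(\Sigma)$ by an $\eta/2$-safe orbit of length at least $K$. A Hausdorff limit of these sets, as $K\to\infty$, is a nondegenerate continuum in $\Omega_{\eta/2}(\varphi(\Sigma))$. It is a horizontal segment by Lemma \ref{lem:split}(2).
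\end{proof}

\section{The geometry of a smooth model}

In this section, $f$ is a $C^\infty$ diffeomorphism of a Riemannian surface $M$, and $h:\Lambda\to M$ is a continuous injection with $h\circ L=f\circ h$. Both $h$ and $h^{-1}$ are uniformly continuous. All arguments, including the cited ones, take place near the compact set $h(\Lambda)$. Let
\[
\kappa_{\max}=\frac{\log\sup_{h(\Lambda)}\|Df^{-1}\|}{\log(1/\mu)}.
\]

\subsection{Smooth bundles}

A regular bundle is \emph{smooth with exponent $\kappa$} if the following holds. In some chart, the arcs $W_k=h(U_k)$ are the graphs of $C^\infty$ functions $u_k$ over a common interval. Moreover, there is a positive function $\rho_f$ on words such that
\begin{gather}
|u_k(s)-u_{k'}(s)|\asymp\rho_f(k\wedge k'),\qquad\rho_f(vw)\asymp\rho_f(v)\rho_f(w),\label{eq:smooth}\\
c\,\rho(v)^{4\kappa/3}\le\rho_f(v)\le C\rho(v)^\kappa.\label{eq:pinch}
\end{gather}

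We recall two facts about a compactly supported ergodic measure of $f$ with positive entropy. Let $V$ be a neighborhood of its support. The measure is hyperbolic by Ruelle's inequality.
\begin{itemize}
\item[(P1)] There are a small coordinate square $R$ and a subset $\mathcal P$ of the support, of positive measure and near the center of $R$, with the following properties. Every point of $\mathcal P$ is a limit of periodic saddles. The local unstable and stable manifolds of these saddles, and of the points of $\mathcal P$, cross $R$ as graphs of slope less than $1/2$ over the first and the second axis respectively. The backward iterates of the former and the forward iterates of the latter lie in $V$. This is Pesin's stable manifold theorem together with Katok's closing lemma \cite[Section 3]{Ka80}; see also \cite[Supplement]{KH95}.
\item[(P2)] The conditional measures on unstable manifolds have no atoms \cite{LY85}. In particular, there are arbitrarily close triples of points of $\mathcal P$ on one local unstable manifold.
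\end{itemize}

\begin{prop}\label{prop:bundle}
For every horizontal segment $\sigma\subset\Lambda$, there is a smooth bundle with exponent $\kappa\in(0,\kappa_{\max}]$ such that $\sigma\reach\bigcup_kU_k$.
\end{prop}

\begin{proof}
First, we find a periodic saddle in $h(\Lambda)$. Apply Corollary \ref{cor:safe} to a middle-third Cantor set in the interior of $\sigma$. For every $j$, the set $Y$ contains $2^j$ points with mutual distances at least $c^j$. Any two of them lie on opposite sides of $\Crit$ within $Cj$ steps. So $\Omega=\Omega_\eta(Y)$ has positive topological entropy, and $h(\Omega)$ carries an ergodic measure with positive entropy. Let $V$ be a neighborhood of $h(\Omega)$ that is a disjoint union of open sets $V_\pm$ with $h^{-1}(V_\pm)\subset\{\pm\pi_1>\eta/2\}$.

Take a close triple $q_1,q_2,q_3$ as in (P2), with $q_2$ in the middle. The points $h^{-1}q_i$ have the same backward itinerary. By Lemma \ref{lem:split}(2), they lie on the segment $U$ with center $h^{-1}q_2$ given by Corollary \ref{cor:safe}. The arc of $h(U)$ from $q_1$ to $q_3$ is small, so it lies in $R$. Hence it meets the local stable manifold of a periodic saddle $O$ close to $q_2$. It follows that $O\in h(\Lambda)$. The preimage of the meeting point is interior to $U$ and $\eta/2$-safe. Iterating $U$ near it, we get $\sigma\reach U\reach U'$ for a horizontal segment $U'$ with center $h^{-1}O$. The backward iterates of $U'$ shrink, so $h(U')$ is a neighborhood of $O$ in its unstable manifold.

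Second, we construct the bundle. By (P1), $O$ and a saddle close to $q_1$ form a transverse heteroclinic cycle in $V$. So $O$ has a transverse homoclinic orbit in $V$. Smale's construction gives a small box around $O$, an integer $N$, and two disjoint strips $R_0,R_1$ that $f^N$ maps hyperbolically across the box. We have $O\in R_0$ and $f^j(R_i)\subset V$ for $0\le j\le N$.

Let $W_k$ be the local unstable manifolds of this horseshoe. We have $W_{0^\infty}\subset h(U')$. Each $W_k$ is a limit of iterates of pieces of $W_{0^\infty}$ along orbits in $V$. Hence $W_k\subset h(\Lambda)$, and the arcs $U_k=h^{-1}W_k$ satisfy $U'\reach\bigcup_kU_k$. They are horizontal segments by Lemma \ref{lem:split}(2). Since $f^j(R_i)$ is connected, the itinerary of $h^{-1}R_i$ is constant for $N$ steps. The two itineraries differ, because each strip contains a fixed point of $f^N$ in $h(\Lambda)$, and a composition of branches has only one fixed point. So we have a bundle.

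Finally, we estimate its geometry. Let $\rho_f(v)$ be the stable contraction of $f^{N|v|}$ along an orbit of the horseshoe that ends on $W_{v0^\infty}$. Then \eqref{eq:smooth} is the usual bounded distortion estimate \cite[Chapter 4]{PT93}. Write $\rho(0^n)\asymp e^{-n\gamma}$ and $\rho_f(0^n)\asymp e^{-n\gamma_f}$. Then $0<\gamma_f/\gamma\le\kappa_{\max}$. After thinning, we have
\[
\log\rho(v)=-|v|(n\gamma+O(1))\quad\text{and}\quad\log\rho_f(v)=-|v|(n\gamma_f+O(1)),
\]
with errors independent of $n$. For large $n$, the bundle is regular and \eqref{eq:pinch} holds with $\kappa=\frac78\gamma_f/\gamma$.
\end{proof}

\subsection{Points with a hyperbolic future}

\begin{prop}\label{prop:future}
Let $\Gamma\subset\Lambda$ be a horizontal segment such that $h(\Gamma)$ is a smooth embedded arc. Let $Y$ be a nonempty uniformly perfect compact set of $\eta$-safe points in the interior of $\Gamma$. Then, for some $y\in Y$, the omega limit set of $h(y)$ is a hyperbolic set of saddle type for $f$.
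\end{prop}

\begin{proof}
First, we build a tree of curves with bounded derivatives. Let $0<\eps<\eta/4$. For $y\in Y$ and large $n$, let $\Gamma(y,n)$ be the subsegment with center $y$ and radius $\eps/|E_n(y)|$. By uniform perfectness, there is $T$, independent of $\eps$, such that $\Gamma(y,n)$ contains three segments $\Gamma(y_i,n+T)$, $y_i\in Y$, whose concentric doubles are disjoint. For at least two of them, the image under $h$ has at most half the length of $h(\Gamma(y,n))$. Keep two such segments and repeat. This gives a binary tree.

To a vertex $\Gamma(y,n)$, attach the curve $g=f^n\circ g_*$, where $g_*:[0,1]\to h(\Gamma(y,n))$ has constant speed. If $\eps$ is small, Lemma \ref{lem:damping} shows that these curves are bounded in every $C^r$ norm. Their diameters are bounded below. The descendants of a vertex of generation $i$ correspond to subintervals of $[0,1]$ of length at most $2^{-i}$. Under $f^{iT}\circ g$, each of these intervals, and each gap between them, has an image of diameter at least $c$. So their lengths are bounded below in terms of $i$.

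Second, we obtain expansion. We claim that there are $j$ and $c$ such that every vertex has a descendant of generation $j$ on whose interval $\|g'\|\ge c$. If not, a diagonal limit gives a smooth curve $g$ and a binary tree of intervals, disjoint within each generation, each containing a zero of $g'$. Then $g'$ vanishes on a Cantor set, and so do all its derivatives. For an interval $I$ of generation $i$, this gives $\diam g(I)=O(2^{-ri})$ for every $r$. But $\diam f^{iT}(g(I))\ge c$, and $f$ is Lipschitz on $h(\Lambda)$. This proves the claim.

The curve attached to such a descendant has speed bounded below. Alternately branch and apply the claim. We get a binary subtree, with time step $T'=(j+1)T$, all of whose curves have speed $\asymp1$. Let $Y'\subset Y$ be its limit set. Along the orbit of any point of $h(Y')$, the tangent vectors of $h(\Gamma)$ grow by at least $c2^i$ in any $i$ steps of the subtree.

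A repelling periodic point is isolated among periodic points. So, after passing to a smaller subtree, we may assume that $h(Y')$ contains none. Then the closure of its forward orbit contains none either, because a repelling orbit attracts a neighborhood under $f^{-1}$.

Finally, we obtain contraction. In the projective tangent bundle, let $X$ be the closure of the forward orbits of the tangent lines of $h(\Gamma)$ at $h(Y')$. Define
\[
\Phi(q,\ell)=\log|\det Df(q)|-\log\|Df(q)|_\ell\|.
\]
Consider an ergodic measure on $X$. It has the same entropy as its projection to $M$, since $Df$ acts on the fibers by circle homeomorphisms. One Lyapunov exponent is positive, and the other is $\int\Phi$. The latter is not positive, because a measure with two positive exponents lies on a repelling periodic orbit \cite[Supplement]{KH95}. By Ruelle's inequality for $f^{-1}$, the entropy is at most $-\int\Phi$. The variational principle now shows that the pressure of $\Phi$ on $X$ is at most $0$.

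Take a vertex of the subtree at time $n$. In each of its $2^i$ descendants at time $n+iT'$, choose a point of $Y'$ that maximizes the sum of $\Phi$ over $[n,n+iT')$. During $[n,n+iT']$, the orbits of these points are separated by a fixed amount. So, for a fixed large $i$, the exponentials of these sums add up to at most $2^{i/2}$. Hence the sum is at most $-\frac i2\log2$ throughout one descendant. Choosing such a descendant repeatedly defines $y\in Y'$. Along the orbit of $h(y)$, the derivative uniformly expands an invariant line and uniformly contracts the quotient. Therefore the omega limit set is hyperbolic of saddle type.
\end{proof}

\begin{cor}\label{cor:goodfold}
For a smooth bundle, one of the points $z=z_{k_*}$ of Lemma \ref{lem:turning} has the following properties. The point $\varphi_0(k_*)$ is $\eta$-safe for some $\eta>0$. The omega limit set of $h(z)$ is hyperbolic of saddle type. Every point of the omega limit set of $z$ is the center of a horizontal segment in $\Omega_{\eta/4}(\Lambda)$.
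\end{cor}

\begin{proof}
Let $Y_0\subset\varphi_0(\Sigma)$ be given by Corollary \ref{cor:safe}. Choose two very close points of $Y_0$. Let $\Gamma$ be a leg at the right one, and let $Y_1$ be a small clopen neighborhood of the left one in $Y_0$. The arc $h(\Gamma)$ is smooth, since it is an iterate of a piece of some $W_k$.

For $y\in Y_1$, there is a direction that stays vertical under all the branches used by $y$. The line through $y$ with this direction meets the interior of $\Gamma$ at a point $\Pi(y)$ within $\eta/100$ of $y$. This point is $\eta/2$-safe and forward asymptotic to $y$.

The map $\Pi$ is bi-Lipschitz. Indeed, consider the first $n$ with $|L^ny-L^ny'|\ge\eta/10$. The four points $y,y',\Pi(y),\Pi(y')$ have the same itinerary for $n$ steps, and the distances of the two pairs at time $n$ differ by at most $\eta/50$. Pull back by Lemma \ref{lem:cones}(2).

Thus $\Pi(Y_1)$ is uniformly perfect, and Proposition \ref{prop:future} applies to it. The segments are obtained by iterating $\Gamma$, as in Corollary \ref{cor:safe}.
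\end{proof}

\subsection{The geometry near a fold}

\begin{prop}\label{prop:fold}
Consider a smooth bundle with exponent $\kappa$, and let $z=z_{k_*}$ be as in Corollary \ref{cor:goodfold}.
\begin{enumerate}
\item There is a sequence $r_i\to0$ such that both points $z'\in U_{k_*}$ at distance $r_i$ from $z$ satisfy $\dist(h(z),h(z'))\ge c\,r_i^{2\kappa/3}$.
\item There is a copy $\varphi$ such that $I_\emptyset\subset\Lambda$, $h(I_\emptyset)$ is a smooth embedded arc, and $\length h(I_v)\asymp\rho_f(v)$ for all $v$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:inclination} to $q=h(z)$. It gives a function $\psi$, times $n_i$, numbers $d_i$, and a curve $g:[-r,r]\to M$. Passing to a subsequence, we may assume that the branches used by $z$ between the times $n_*+1$ and $n_i$ always send left-pointing horizontal vectors to the same side. We call it the \emph{leg side}.

Let $\sigma$ be the segment with center $\lim L^{n_i}z$ given by Corollary \ref{cor:goodfold}. Its backward iterates shrink. So $h(\sigma)$ contains a neighborhood of $g(0)$ in the unstable manifold. Decrease $r$ so that $g([-r,r])\subset h(\sigma)$. Then $h^{-1}\circ g$ is monotone. Choose the sign of $\psi$ so that decreasing the parameter moves to the leg side. Decrease $r$ further, so that the points in Lemma \ref{lem:inclination}(1) that lie in $h(\Lambda)$ have the itinerary of $z$ at all times before $n_i$, except possibly $n_*$.

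Fix a small $\eps>0$. Choose prefixes $v_i$ of $k_*$ such that the copies $k\mapsto L^{n_i}z_{v_ik}$ have diameters in $[\alpha\eps,\eps]$ and follow the orbit of $z$ within $\eps$. Along a subsequence, they converge uniformly to a copy $\varphi$. By Lemma \ref{lem:split}(2), its image lies in $\sigma$. For small $\eps$, we can define
\[
t(k)=g^{-1}h\varphi(k)\in[-r/2,r/2].
\]

We claim that, if $k_i\to k$, $q_i\in W_{v_ik_i}$ and $q_i\to q$, then
\begin{equation}\label{eq:max}
\limsup\frac{\psi(q_i)}{d_i}\le t(k)=\lim\frac{\psi(h(z_{v_ik_i}))}{d_i}.
\end{equation}
The equality follows from Lemma \ref{lem:inclination}, because $z_{v_ik_i}$ follows $z$ within $\eps$. Suppose that the inequality fails. Move $q_i$ along $W_{v_ik_i}$ toward $h(z_{v_ik_i})$. Along a subsequence, we can arrange that $\psi(q_i)/d_i\to t'\in(t(k),r]$. The point $L^{n_*+1}h^{-1}q_i$ lies on a leg, and it has the same itinerary as the tip of that leg until time $n_i$. Hence $L^{n_i}h^{-1}q_i$ lies on the leg side of $L^{n_i}z_{v_ik_i}$. In the limit, $t'\le t(k)$. This proves the claim.

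Apply \eqref{eq:max} with $v_ik_i=k_*$, for which $t(k)=0$. It shows that $W_{k_*}$ is tangent to $\{\psi=0\}$ at $q$. Therefore
\begin{equation}\label{eq:tangent}
|\psi|\le C\dist(\,\cdot\,,q)^2\quad\text{on }W_{k_*}.
\end{equation}
Also, in the chart of the bundle, the derivative of $\psi$ in the second coordinate is nonzero at $q$.

Assume that $\rho_f(v_i)/d_i\to\Theta\in[0,\infty]$, and let $k\ne k'$. Near $q$, pass from $W_{v_ik}$ to $W_{v_ik'}$ while keeping the first coordinate fixed. By \eqref{eq:smooth}, this changes $\psi$ by an amount comparable to $\rho_f(v_i)\rho_f(k\wedge k')$. After taking a subsequence and possibly exchanging $k$ and $k'$, the change is positive. Start from $h(z_{v_ik})$, pass to the other curve, and apply \eqref{eq:max}. Then do the same from $h(z_{v_ik'})$. We obtain
\[
c\,\Theta\,\rho_f(k\wedge k')\le t(k')-t(k)\le C\,\Theta\,\rho_f(k\wedge k').
\]
Since $t$ is bounded and injective, $0<\Theta<\infty$. Taking $k$ and $k'$ to be the addresses of the ends of $I_v$ proves (2).

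For (1), let $r_i=\eps'\rho(v_i)$ with a small $\eps'>0$. By \eqref{eq:geometry} and the choice of $v_i$, the expansion along the orbit of $z$ up to time $n_i$ is comparable to $1/\rho(v_i)$. So both points $z'$ follow $z$ closely until time $n_i$, and $|L^{n_i}z'-L^{n_i}z|\asymp\eps'$. Lemma \ref{lem:inclination} gives $|\psi(h(z'))|\ge cd_i$ for large $i$. By \eqref{eq:tangent} and \eqref{eq:pinch},
\[
\dist(h(z),h(z'))^2\ge cd_i\ge c\rho_f(v_i)\ge c\,r_i^{4\kappa/3}.\qedhere
\]
\end{proof}

\subsection{The H\"older estimate at safe limits}

\begin{prop}\label{prop:holder}
Let $\varphi$ be the copy of Proposition \ref{prop:fold}(2), and let $p_*\in\Omega_\eta(\varphi(\Sigma))$ for some $\eta>0$. For every small $r>0$, there is a segment $I\subset\Lambda$ that contains $p_*$, has the backward itinerary of $p_*$, and satisfies
\[
r\le|I|\le r/\alpha\quad\text{and}\quad\diam h(I)\le Cr^\kappa.
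\]
\end{prop}

\begin{proof}
Fix $l$ such that $\length h(I_{vv'})\le\frac12\length h(I_v)$ whenever $|v'|=l$. Let $0<\eps<\eta$, and fix $j_0$ such that $|I_v|\le\eps$ when $|v|=j_0l$.

Suppose that $p=\varphi(k)$ is $\eta$-safe for $n$ steps, with $n$ large. For $j\ge j_0$, let $v_j$ be the prefix of $k$ of length $jl$. Let $n_j\le n$ be the last time with $|E_{n_j}(p)||I_{v_j}|\le\eps$. Then $L^{n_j}$ is affine on $I_{v_j}$, and $0\le n_{j+1}-n_j\le T$, where $T$ does not depend on $\eps$. Let $g_j$ be the constant speed parametrization of $h(I_{v_j})$ by $[0,1]$, followed by $f^{n_j}$. There are only finitely many possibilities for $g_{j_0}$. So, if $\eps$ is small, Lemma \ref{lem:damping} bounds $\|g_j'\|$ independently of $p$, $n$ and $j$.

Take the first $j$ with $n_j=n$. Then $|L^nI_{v_j}|\asymp1$. For every prefix $v_jv$ of $k$, we get
\[
|L^nI_{v_jv}|\asymp\rho(v)\quad\text{and}\quad\diam h(L^nI_{v_jv})\le C\frac{\length h(I_{v_jv})}{\length h(I_{v_j})}\le C\rho_f(v)\le C\rho(v)^\kappa.
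\]
Choose $v$ with $r\le|L^nI_{v_jv}|\le r/\alpha$. Now let $L^np\to p_*$, and take a limit $I$ of these segments. Its backward iterates stay within $\eps$ of those of $p_*$, so the backward itineraries agree.
\end{proof}

\section{The nonexistence of smooth models}

We can now combine the two estimates.

\begin{thm}\label{thm:main}
Suppose that $0<|b|<1$ and $a>1+|b|$. Let $\Lambda=L(\Lambda)$ be a compact set that contains a horizontal segment. Then $L|_\Lambda$ is not topologically conjugate to the restriction of a $C^\infty$ surface diffeomorphism to an invariant set.
\end{thm}

\begin{proof}
Suppose that $f$ and $h$ exist. By Proposition \ref{prop:bundle}, there is a smooth bundle with exponent $\kappa\in(0,\kappa_{\max}]$. We show that there is then another one with exponent $\kappa'\in[\frac32\kappa,\kappa_{\max}]$. Repeating this step gives a contradiction.

Let $\varphi$ be the copy given by Proposition \ref{prop:fold}(2). By Theorem \ref{thm:segment} and Proposition \ref{prop:bundle}, there are a horizontal segment $\sigma$ and a smooth bundle $(U_k')$, with exponent $\kappa'\in(0,\kappa_{\max}]$, such that
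\[
\varphi(\Sigma)\reach\sigma\reach\bigcup_kU_k'.
\]
Let $z\in U'_{k_*}$ and $r_i\to0$ be given by Proposition \ref{prop:fold}(1) for the second bundle. Apply Proposition \ref{prop:holder} to $\varphi$, with $p_*=z$ and $r=2r_i$. By Lemma \ref{lem:split}(2), the segment $I$ lies in $U'_{k_*}$ when $i$ is large. It contains one of the two points at distance $r_i$ from $z$. Hence
\[
c\,r_i^{2\kappa'/3}\le\diam h(I)\le Cr_i^\kappa.
\]
Letting $i\to\infty$ gives $\kappa'\ge\frac32\kappa$.
\end{proof}

\begin{cor}\label{cor:main}
The conclusion of Theorem \ref{thm:main} holds for the strange attractor of $L_{a,b}$ for every $(a,b)\in\mathcal M$. For $0<|b|<1$ and $a>1+|b|$, it also holds for $\bigcap_{n\ge0}L^n(T)$, whenever $T$ is compact, has nonempty interior, and satisfies $L(T)\subset T$.
\end{cor}

\begin{proof}
The inequalities that define $\mathcal M$ imply $b<1$ and $a>1+b$. The attractor contains the local unstable manifold of a fixed point, which is a horizontal segment. For the second assertion, note that the proofs in Section \ref{sub:safe} use only compactness and forward invariance. So Corollary \ref{cor:safe} applies to a horizontal segment in $T$. It gives a horizontal segment in $\bigcap_{n\ge0}L^n(T)$.
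\end{proof}

\appendix

\section{The invariant cones}\label{app:cones}

The cones go back to Misiurewicz \cite{Mi80}; see also \cite{MS18} and \cite[Appendix A]{Ou22}.

\begin{proof}[Proof of Lemma \ref{lem:cones}]
The linear parts of the branches are $(d_1,d_2)\mapsto(\pm ad_1+bd_2,d_1)$. Part (1) follows from $a-\mu=\lambda$. A branch multiplies the first coordinate of $(1,\beta)$ by $\pm a+b\beta$, and it changes the slope to $1/(\pm a+b\beta)$. On $[-1/\lambda,1/\lambda]$, the two slope maps are injective, have opposite signs, and contract by the factor $\mu/\lambda$. This proves (2), except for the formula for $|\tilde\beta-\tilde\beta'|$. That formula and (3) follow from $|\det DF|=|b|^n$, because the angle between a horizontal and a vertical vector is bounded below.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
For (1), take $d^s$ in the direction that is mapped to $(0,1)$ at time $n$. The vectors $L^jp'-L^jp$ are bounded, and hence so are their horizontal and vertical components.

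For (2), the images of the horizontal cone along longer and longer pieces of the backward itinerary shrink to one direction. Write the difference of the two points as a vector in this direction plus a multiple of $(0,1)$. Under backward iteration, the first term shrinks and the second grows exponentially. So the second term is zero.
\end{proof}

\section{Two estimates for smooth maps}

The first lemma is a simple form of the estimates of Yomdin \cite{Yo87}. We embed $M$ in a Euclidean space.

\begin{lem}\label{lem:damping}
For every $T$, there is $\eps_0>0$ with the following property. Let $g_j:[0,1]\to M$ be smooth curves with images in $h(\Lambda)$ of diameter at most $\eps_0$. Suppose that $g_{j+1}=f^{t_j}\circ g_j\circ\theta_j$, where $0\le t_j\le T$ and $\theta_j:[0,1]\to[0,1]$ is affine with $|\theta_j'|\le1/2$. Then the $g_j$ are bounded in every $C^r$ norm. The bounds depend only on $f$, $h(\Lambda)$, $T$, $r$ and $g_0$.
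\end{lem}

\begin{proof}
Extend $f^0,\dots,f^T$ from a neighborhood of $h(\Lambda)$ to smooth maps of the Euclidean space with bounded derivatives. Let $K$ bound their first derivatives, and fix $r$ with $2^{-r}(K+1)\le1/2$. Write $\|g\|_i=\sup\|g^{(i)}\|$. For a curve of diameter at most $\eps_0\le1$, the Landau--Kolmogorov inequality gives
\[
\|g\|_i\le C\eps_0^{1-i/r}(\|g\|_r+\eps_0)^{i/r}\qquad(1\le i\le r).
\]
In the chain rule for $(f^t\circ g)^{(r)}$, every term other than $Df^t\,g^{(r)}$ contains at least two derivatives of $g$, with orders adding up to $r$. Such a term is at most $C\eps_0(\|g\|_r+\eps_0)$. So, for small $\eps_0$,
\[
\|g_{j+1}\|_r\le2^{-r}\bigl((K+1)\|g_j\|_r+1\bigr)\le\tfrac12\|g_j\|_r+1.
\]
This bounds the derivatives of order at most $r$. For $r'>r$, the lower derivatives are bounded by induction, and the chain rule gives $\|g_{j+1}\|_{r'}\le\frac12\|g_j\|_{r'}+C$.
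\end{proof}

The second lemma is the inclination lemma with control of the parametrization.

\begin{lem}\label{lem:inclination}
Suppose that the omega limit set of $q\in h(\Lambda)$ is hyperbolic of saddle type. Then there are a smooth function $\psi$ near $q$ with $\psi(q)=0$ and $d\psi(q)\ne0$, times $n_i\to\infty$, positive numbers $d_i\to0$, and a smooth embedding $g$ of an interval $[-r,r]$ into the unstable manifold of $g(0)=\lim f^{n_i}q$, with the following properties. Let $q_i\to q$, and let $D=\limsup_i\max_{0\le n\le n_i}\dist(f^nq_i,f^nq)$.
\begin{enumerate}
\item If $\psi(q_i)/d_i\to t\in[-r,r]$, then $f^{n_i}q_i\to g(t)$ and $D\le C|t|$.
\item If $D$ is sufficiently small, then $\limsup|\psi(q_i)|/d_i\le CD$.
\end{enumerate}
The same holds along every subsequence.
\end{lem}

\begin{proof}
The orbit of $q$ eventually stays in a region with invariant cone fields. By the Hadamard--Perron theorem, $q$ has a smooth stable curve. Take coordinates $(s,\psi)$, centered at $q$, in which this curve is $\{\psi=0\}$. Let $\delta_n=\|Df^n(q)\|^{-1}$ and $g_{n,s}(t)=f^n(s,\delta_nt)$.

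After a fixed number of iterates, the transversals $\{s=\text{const}\}$ are tangent to the unstable cones. By bounded distortion, the curves $g_{n,s}$ have speed $\asymp1$ and bounded derivatives of all orders on a fixed interval $[-r,r]$. Also, $g_{n,s}(0)\to g_{n,0}(0)$ and $g_{n,s}'(0)\to g_{n,0}'(0)$ as $s\to0$, uniformly in $n$, because the stable curve contracts exponentially. It follows that
\[
\dist(f^nq_i,f^nq)\asymp|\psi(q_i)|/\delta_n
\]
up to an error $o(1)$, for as long as the right side is at most a fixed small constant. We have $\delta_{n+1}\asymp\delta_n$, and $\delta_{n+j}/\delta_n$ decays exponentially in $j$. This proves (2), and the bound on $D$ in (1) if $r$ is small.

Choose $n_i$ such that $g_{n_i,0}$ converges smoothly to a curve $g$, and put $d_i=\delta_{n_i}$. The backward iterates of $g$ shrink, so it lies in the unstable manifold. To finish (1), fix $j$ and let $\theta=d_i/\delta_{n_i-j}$. By Taylor's formula, the images of $q_i$ and $(0,d_it)$ at time $n_i-j$ are within $C\theta^2+o(1)$ of each other. The last $j$ iterates multiply this distance by at most $C/\theta$. Let $i\to\infty$, and then $j\to\infty$.
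\end{proof}

\end{document}
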